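# Gaussian linear concentration models with a rational maximum likelihood estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Gaussian linear concentration models of maximum likelihood (ML) degree one among all models that have no spin factor of dimension at least four as a minor. They are exactly the models with a Cholesky structure, and exactly those whose likelihood equations always have a unique real solution. No hypothesis on minors is needed if the model contains the diagonal matrices or is spanned by rank-one matrices. A 5×5 example shows that the hypothesis cannot be dropped in general. We also prove that the ML degree is monotone under minors. This settles a conjecture of Améndola, Coons, Grosdos and Röttger and a conjecture of Cox, Misra and Semnani.

## 1. Introduction

A *model* is a linear space $L$ of real symmetric $n\times n$ matrices that contains a positive definite matrix. Its likelihood equations for a sample covariance matrix $S$ are
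$$\operatorname{tr}(K^{-1}H)=\operatorname{tr}(SH)\quad\text{for all }H\in L. \tag{1}$$
The *ML degree* $\operatorname{mld}(L)$ is the number of solutions $K\in L\otimes\mathbb C$ for generic $S$. It equals one exactly when the maximum likelihood estimator is rational, or equivalently when $\det|_L$ is homaloidal. Determining these models is an open problem raised in [AGKMS] and [CMS].

### Previous results

* A graphical model has ML degree one if and only if its graph is chordal [SU, ADMV]. See [Me] for recent exact ML degrees of nonchordal graphs.
* Homaloidal polynomials are classified in three variables and for products of linear forms [Do, DP], and for hypersurfaces with isolated singularities [Hu].
* Cholesky structures unify chordal graphs and homogeneous cones, and give large families of models with explicit formulas [Is, CGIK].
* For a connected graph $G$, let $\operatorname{eMLD}(G)$ be the ML degree of its space of weighted Laplacians, the Hüsler–Reiss model. It is $1$ for chordal graphs and $2^{k-1}-k$ for the $k$-cycle [CMS]. It was conjectured in [CMS] that only chordal graphs have $\operatorname{eMLD}(G)=1$. It was conjectured in [ACGR, Conjecture 4.12] that $\operatorname{eMLD}(G)$ is at most the Gaussian ML degree of $G$.

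### New results

Put $E=\mathbb R^n$, and let $L_+$ be the cone of positive semidefinite matrices in $L$. All notions below are invariant under congruence $K\mapsto gKg^T$.

A *flat* is a subspace $U=\operatorname{im}X$ with $X\in L_+$. It defines two models:

* the *restriction* $L|U=\{K\in L:\operatorname{im}K\subseteq U\}$, a model on $U$;
* the *contraction* $L/U$, the image of $L$ in $\operatorname{Sym}^2(E/U)$.

A *minor* is obtained by iterating these operations.

A model is *Cholesky* if $n=0$ or if, after a congruence,
$$L=\left\{\begin{pmatrix}cI_m&Y^T\\Y&D\end{pmatrix}:c\in\mathbb R,\ Y\in W,\ D\in M\right\}. \tag{2}$$
Here $m\ge1$, the model $M$ is Cholesky, and $W$ is a linear space with $YY^T\in M$ for all $Y\in W$. When $n=2m$ and $M=\mathbb RI_m$, we call (2) a *spin factor*. The real and the complex Hermitian $2\times2$ matrices are spin factors of dimensions $3$ and $4$. A model has *real type* if none of its minors is a spin factor of dimension at least $4$.

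**Theorem 1.** *Consider the following properties of a model $L$.*

* *(a) $\operatorname{mld}(L)=1$.*
* *(b) For every positive definite $S$, the equations (1) have exactly one real solution.*
* *(c) For every nonzero $K\in L$ there is a nonzero $X\in L_+$ with $\operatorname{im}X\subseteq\operatorname{im}K$.*
* *(d) $L$ is Cholesky.*

*For every model, (d) ⇒ (a) ⇒ (b) ⇔ (c). For models of real type, all four properties are equivalent.*

Property (c) has a statistical meaning. Existence of the score matching estimator implies existence of the maximum likelihood estimator [FL], and (c) says that the converse holds.

**Corollary 2.** *Suppose $L$ contains $v_1v_1^T,\dots,v_nv_n^T$ for some basis $v_1,\dots,v_n$ of $E$. Then (a)–(d) are equivalent, with no further hypothesis. They hold if and only if*
$$L=\operatorname{Sym}^2U_1+\dots+\operatorname{Sym}^2U_k$$
*for subspaces such that, for each $i<k$, the space $U_i\cap(U_{i+1}+\dots+U_k)$ lies in some $U_j$ with $j>i$.*

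This covers arbitrary linear constraints on the off-diagonal entries, including all edge-coloured graphical models. It also covers all models spanned by real rank-one matrices.

**Theorem 3.** *For every model $L$ and every flat $U$,*
$$\operatorname{mld}(L)\ge\operatorname{mld}(L|U)\cdot\operatorname{mld}(L/U).$$

**Corollary 4.** *Let $G$ be a connected graph with Gaussian graphical model $L_G$. Then $\operatorname{eMLD}(G)\le\operatorname{mld}(L_G)$. Moreover, $\operatorname{eMLD}(G)=1$ if and only if $G$ is chordal.*

**Proposition 5.** *There is a model of $5\times5$ matrices that has ML degree one and is not Cholesky.*

So the classification genuinely changes outside real type. I do not classify those remaining models, and I do not know whether (c) implies (a) for them.

### Method

The starting idea is due to Améndola, Dinu, Michałek and Vodička [ADMV]. For block-diagonal data, solutions for an induced subgraph become nondegenerate solutions for the whole graph. A second solution for special, symmetric data then rules out ML degree one. (A toric analogue of their monotonicity theorem is proved in [AOW].)

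We degenerate the model as well as the data, which makes both steps work at every flat of every model. The final induction projects from a general extreme ray. It is inspired by the theory of small varieties [EGHP, BSV].

### Standard facts

We use the following facts; see [SU, RG].

**(F1)** A functional on $L$ is nonnegative on $L_+$ if and only if it equals $\operatorname{tr}(S\,\cdot)$ for some $S\succeq0$. It is positive on $L_+\setminus0$ if and only if one can take $S\succ0$. In that case it equals $\operatorname{tr}(K^{-1}\cdot)$ for exactly one positive definite $K\in L$.

**(F2)** A nonzero $X\in L_+$ spans an extreme ray if and only if $\dim L|\operatorname{im}X=1$. We call such an $X$ an *atom*. Atoms generate $L_+$, and $L_+$ spans $L$.

**(F3)** The map $K\mapsto\operatorname{tr}(K^{-1}\cdot)$ from $L\otimes\mathbb C$ to its dual is dominant. Hence, for generic data, the solutions of (1) are nondegenerate and avoid any prescribed proper subvariety.

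## 2. Degeneration and monotonicity

Give the coordinates integer weights $w_i$, so that the matrix entry $(i,j)$ has weight $w_i+w_j$. The *initial part* of a nonzero matrix is its nonzero component of lowest weight. Let $L_0$ be the span of the initial parts of the elements of $L$. It is the direct sum of its weight components.

Choose a basis of $L$ whose initial parts form a basis of $L_0$. Apply the congruence by $\operatorname{diag}(\varepsilon^{w_i})$ and divide each basis element by the appropriate power of $\varepsilon$. This gives matrices $K_i(\varepsilon)$ that are polynomial in $\varepsilon$. For $\varepsilon\ne0$ they form a basis of a space $L_\varepsilon$ congruent to $L$, and for $\varepsilon=0$ they form a basis of $L_0$.

For a flat $U$, use weight $1$ on $U$ and weight $0$ on a complement. Then
$$L_0=\left\{\begin{pmatrix}A&B\\B^T&C\end{pmatrix}:A\in L|U,\ B\in\mathcal B,\ C\in L/U\right\}, \tag{3}$$
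where $\mathcal B$ consists of the off-diagonal blocks of those elements of $L$ that have $C=0$.

**Proof of Theorem 3.** Choose generic data for $L|U$ and for $L/U$, and extend them by zero on $\mathcal B$. Each pair $(A,C)$ of solutions gives a solution $\operatorname{diag}(A,C)$ for $L_0$.

The Hessian of $\log\det$ at this solution is block diagonal. Its blocks are the Hessians for $L|U$ and $L/U$, which are nondegenerate, and the form
$$B\mapsto-2\operatorname{tr}(A^{-1}BC^{-1}B^T)\quad\text{on }\mathcal B.$$
This form is definite when $A,C\succ0$. So it degenerates only on a proper subvariety of pairs $(A,C)$, which our solutions avoid by (F3).

We thus have $\operatorname{mld}(L|U)\operatorname{mld}(L/U)$ nondegenerate solutions for $L_0$. By the implicit function theorem they persist for $L_\varepsilon$, for small $\varepsilon$ and all nearby data. These include generic data. ∎

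**Proof of Corollary 4.** The ordinary Laplacian of $G$ lies in $(L_G)_+$ and has image $\mathbf 1^\perp$. The restriction $L_G|\mathbf 1^\perp$ is the space of weighted Laplacians of $G$. So Theorem 3 gives the inequality.

Suppose $G$ has an induced cycle of length $k\ge4$. The Laplacian of this cycle defines a flat, and the restriction to that flat is the Laplacian model of the cycle. By Theorem 3 and [CMS], $\operatorname{eMLD}(G)\ge2^{k-1}-k>1$. Chordal graphs have $\operatorname{eMLD}(G)=1$ by [CMS]. ∎

## 3. Models with a unique real solution

Call an invertible $K\in L$ *spurious* if it is not positive definite but $\operatorname{tr}(K^{-1}X)>0$ for all $X\in L_+\setminus0$. By (F1), property (b) says that there is no spurious matrix. We call such models *tame*.

**Lemma 6.** *For every model, (d) ⇒ (a) ⇒ (b) ⇔ (c).*

*Proof.* **(d) ⇒ (a).** In (2), use the birational coordinates
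$$K=c\binom IY\binom IY^T+\operatorname{diag}(0,D).$$
The log-likelihood becomes $m\log c-c\,p(Y)$ plus the log-likelihood of $D\in M$, where $p$ is a quadratic polynomial. For generic data, $p$ has a unique critical point and is nonzero there. Hence $\operatorname{mld}(L)=\operatorname{mld}(M)$, and we conclude by induction.

**(a) ⇒ (b).** The spurious matrices form an open subset of $L$. If it is nonempty, then one of them solves (1) for generic data. By (F1), the same data have a second, positive definite solution.

**(b) ⇒ (c).** We may assume $I\in L$. Suppose $K$ violates (c), so in particular $K$ is indefinite. The orthogonal projection $\Pi$ onto $\ker K$ satisfies $\operatorname{tr}(\Pi X)>0$ for all $X\in L_+\setminus0$. Since $(I+K/\varepsilon)^{-1}\to\Pi$, the matrix $I+K/\varepsilon$ is spurious for small $\varepsilon>0$.

**(c) ⇒ (b).** Let $K\in L$ be invertible with $\nu\ge1$ negative eigenvalues. Among the matrices $K_0=K-Y$ with $Y\in L_+$ that have exactly $\nu$ negative eigenvalues, choose one of minimal rank. By (c), choose $X\in L_+\setminus0$ with $\operatorname{im}X\subseteq\operatorname{im}K_0$.

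Let $K_0^+$ be the pseudoinverse of $K_0$. If $K_0^+X$ had a positive eigenvalue, then $K_0-\tau X$ would drop rank at a first $\tau>0$, while still having exactly $\nu$ negative eigenvalues. This contradicts minimality, so $\operatorname{tr}(K_0^+X)\le0$.

The eigenvalues of $K_\varepsilon=K_0+\varepsilon Y$ are nondecreasing in $\varepsilon$, and exactly $\nu$ of them are negative for $0\le\varepsilon\le1$. If $K_\varepsilon$ were singular for some $\varepsilon\in(0,1]$, it would be singular on all of $[0,\varepsilon]$. This is impossible, because $\det K_\varepsilon$ is a polynomial and $K_1=K$ is invertible.

So $\operatorname{tr}(K_\varepsilon^{-1}X)$ is defined on $(0,1]$, and differentiation shows that it is nonincreasing. Since $K$ is invertible, $Y$ is positive definite on $\ker K_0$. Block inversion then shows that the limit at $0$ is $\operatorname{tr}(K_0^+X)$. Hence $\operatorname{tr}(K^{-1}X)\le0$, and $K$ is not spurious. ∎

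**Lemma 7.** *If $L$ is tame, then so are its minors, and so is every degeneration $L_0$ that is a model.*

*Proof.* Suppose $K\in L_0$ is spurious, with $K^{-1}-S\in L_0^\perp$ and $S\succ0$. Approximate $K$ by $K_\varepsilon\in L_\varepsilon$, and $K^{-1}-S$ by $N_\varepsilon\in L_\varepsilon^\perp$. For small $\varepsilon$ we have $K_\varepsilon^{-1}-N_\varepsilon\succ0$, so $K_\varepsilon$ is spurious. This is a contradiction.

For minors, use (3). If one of $A,C$ is spurious and the other is positive definite, then $\operatorname{diag}(A,C)$ is spurious in $L_0$. ∎

**Lemma 8 (lifting).** *Let $L$ be tame and let $U$ be a flat. Then $L_+\to(L/U)_+$ is surjective. Consequently, if $V/U$ is a flat of $L/U$, then $V$ is a flat of $L$ and $(L|V)/U=(L/U)|(V/U)$.*

*Proof.* It suffices to lift each atom $C$ of $L/U$. Write $\operatorname{im}C=V/U$. If $V$ is a flat, then an element of $L_+$ with image $V$ maps to a positive multiple of $C$.

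Suppose instead that $V$ is not a flat, so $V\ne E$. Use three blocks, corresponding to $U$, $V/U$ and $E/V$, with weights $2,1,0$. In suitable coordinates, $L_0$ contains
$$X_1=\operatorname{diag}(I,0,0),\qquad X_3=\operatorname{diag}(0,0,I),\qquad K_*=\begin{pmatrix}0&0&D\\0&I&0\\D^T&0&0\end{pmatrix}.$$
Here $K_*$ is the initial part of a preimage of $C$. In particular, $L_0$ is a model.

We have $\operatorname{diag}(0,I,0)\notin L_0$. Otherwise $L$ would contain a matrix supported on $V$ with middle block $I$, and adding a large multiple of $X_1$ would show that $V$ is a flat.

Let $J=\operatorname{diag}(I,-I,I)$, and let $L^e$ be the even-weight part of $L_0$. Its elements commute with $J$. The space $JL^e$ is a model, because $J(t(X_1+X_3)-K_*)\succ0$ for large $t$. By the previous paragraph, $\operatorname{tr}K_{11}+\operatorname{tr}K_{33}$ is positive on $(JL^e)_+\setminus0$. Hence so is $\operatorname{tr}(JS\,\cdot)$, where $S=\operatorname{diag}(I,\delta I,I)$ and $\delta>0$ is small.

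By (F1), there is a positive definite $K'\in JL^e$ with $\operatorname{tr}(K'^{-1}JH)=\operatorname{tr}(SH)$ for all $H\in L^e$. So $K=JK'$ satisfies (1) for $H\in L^e$. For $H$ of odd weight, both sides of (1) vanish. The middle block of $K$ is negative definite, so $K$ is spurious in $L_0$. This contradicts Lemma 7.

The consequences follow because a positive semidefinite lift of a matrix supported on $V/U$ is supported on $V$. ∎

## 4. Atoms and coatoms

Throughout this section, $L$ is tame.

**Lemma 9.** *Let $X$ be an atom with image $U$. Every atom $C$ of $L/U$ has a lift in $L_+$ of the same rank as $C$.*

*Proof.* By Lemma 8 we may restrict to the preimage of $\operatorname{im}C$. We may then assume that $X=\operatorname{diag}(I,0)$ and that every $K\in L$ has the form
$$K=\begin{pmatrix}A&B\\B^T&cI\end{pmatrix}.$$
For $c>0$ put $\Delta(K)=A-BB^T/c$. Subtracting a large multiple of $X$ makes $\Delta$ negative definite. So we can choose $K$ with $c>0$ and $\Delta(K)\preceq0$ such that $\Delta(K)$ has minimal rank. We must show that $\Delta(K)=0$.

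Suppose not. Since we may add multiples of $X$, the matrix $\Delta(K)$ is singular. By (c), some $X'\in L_+\setminus0$ annihilates $\ker K$. The matrix $X$ does not annihilate $\ker K$. So $X'$ is not a multiple of $X$, and therefore $c(X')>0$.

Along the segment from $K$ to $X'$, the matrix $\Delta$ always annihilates $\ker\Delta(K)$. On the orthogonal complement of this kernel, it starts negative definite and ends positive semidefinite. At the first point where it stops being negative definite there, it is negative semidefinite of smaller rank. This contradicts minimality. ∎

For $n\times m$ matrices, put $T\odot T'=TT'^T+T'T^T$. Write an atom of rank $m$ as $X=xx^T$, where $x$ is an $n\times m$ matrix. Let $U=\operatorname{im}x$, and let a bar denote reduction modulo $U$. Put
$$\mathcal T=\{\bar T: x\odot T\in L+\operatorname{Sym}^2U\}.$$
In coordinates with $x=\binom I0$, this is the transpose of the space $\mathcal B$ in (3). Call $X$ *regular* if $\bar T\bar T^T\in L/U$ for all $\bar T\in\mathcal T$.

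**Lemma 10.** *The regular atoms are dense in the set of atoms.*

*Proof.* Let $N=\dim L$; the case $N=1$ is trivial. Partition the semialgebraic set of trace-one atoms into finitely many semialgebraic manifolds $Z$ on which the rank and $d=\dim\mathcal T$ are constant.

Consider a curve in $Z$ through $X$, in coordinates with $X=\operatorname{diag}(I,0)$. Its blocks satisfy $C=B^TA^{-1}B$. So at $X$ we have $\dot C=0$, $\dot B\in\mathcal B$ and $\dot B^T\dot B\in L/U$. The map sending a tangent vector to $\dot B$ is injective, because $L|U=\mathbb RX$. Thus $\dim Z\le d$, and if equality holds then every atom in $Z$ is regular.

Every boundary point of the dual cone $L_+^*$ vanishes on some atom. By (F1), those vanishing on $X$ factor through $L/U$, which has dimension $N-1-d$. So the strata with $\dim Z<d$ account for a semialgebraic set of dimension at most $N-2$. Hence the functionals that vanish on some regular atom are dense in $\partial L_+^*$.

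Let $\Gamma$ be the convex cone generated by the closure of the set of trace-one regular atoms. If $\Gamma\ne L_+$, then the interior of $\Gamma^*$ meets $\partial L_+^*$, which contradicts this density. So $\Gamma=L_+$. Every trace-one atom is extreme, and therefore lies in that closure. ∎

**Lemma 11.** *Let $X$ be a regular atom with image $U$. Let $X'\in L_+$ map to an atom of $L/U$, and suppose its image $U'$ satisfies $U\cap U'=0$. Then the $U$-block of every element of $L|(U\oplus U')$ is a multiple of $X$.*

*Proof.* Restrict to $U\oplus U'$, with $X=\operatorname{diag}(I,0)$ and $X'=\operatorname{diag}(0,I)$. All lower right blocks are scalar. By regularity, each off-diagonal block $B$ has $B^TB$ scalar, so $B$ is zero or injective. It suffices to show that $A$ is scalar whenever
$$D=\begin{pmatrix}A&B\\B^T&0\end{pmatrix}\in L.$$

Put $A_\tau=I+\tau A$. By Rellich's theorem [Ka, §II.6], the symmetric matrix $B^T\operatorname{adj}(A_\tau)B$ has an eigenvalue $\mu(\tau)$ and a unit eigenvector $w(\tau)$ that are real analytic on $\mathbb R$. When $\det A_\tau\ne0$, direct multiplication gives $K(\tau)u(\tau)=0$ for
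$$K(\tau)=X+\tau D+\frac{\tau^2\mu(\tau)}{\det A_\tau}X',\qquad u(\tau)=\binom{-\tau\operatorname{adj}(A_\tau)Bw(\tau)}{\det(A_\tau)\,w(\tau)}.$$

Since nonzero off-diagonal blocks are injective, the only elements of $L$ that annihilate $u(0)$ are the multiples of $X$. By analyticity, for all $\tau$ outside a discrete set, the only elements that annihilate $u(\tau)$ are the multiples of $K(\tau)$. For these $\tau$, property (c) forces $K(\tau)$ to be semidefinite, and so $I+\tau A$ is semidefinite. If $A$ had two distinct eigenvalues, then $I+\tau A$ would be indefinite on an interval. ∎

A *coatom* is a flat $F$ with $\dim L/F=1$. Its *size* is its codimension. For a coatom of size $m$, choose $\lambda:E\to\mathbb R^m$ with kernel $F$ such that
$$\lambda K\lambda^T=c_F(K)\,I_m\quad\text{for all }K\in L.$$
An element of $L_+$ either lies in $L|F$, or has $c_F>0$ and rank at least $m$.

Let $m(L)$ denote the largest rank of an atom.

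**Lemma 12.** *If $n>0$, then $L$ has a coatom of size $m(L)$. No minor of $L$ has an atom of rank greater than $m(L)$.*

*Proof.* Every coatom has size at most $m(L)$, because its functional is positive on some atom. We prove existence by induction on $n$. By Lemma 10 and lower semicontinuity of rank, there is a regular atom $X$ of rank $m(L)$. If its image $U$ is $E$, then $0$ is the required coatom.

Otherwise, Lemma 9 provides $X'$ and $U'$ as in Lemma 11. By Lemmas 8 and 11, $X$ maps to an atom of $L/U'$ of rank $m(L)$. By induction, $L/U'$ has a coatom of size at least $m(L)$. By Lemma 8, its preimage is a coatom of $L$.

The last assertion is clear for restrictions. For a contraction, apply the first assertion to it and lift the resulting coatom. ∎

## 5. The classification

Fix $m$. A *clique* is a linear space $\mathcal Z$ of $n\times m$ matrices such that $TT^T\in L$ for all $T\in\mathcal Z$. Let $\mathcal Z^2$ be the span of these products. It contains $T\odot T'$ for all $T,T'\in\mathcal Z$. We write $T\le F$ or $\mathcal Z\le F$ when the images lie in the subspace $F$.

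A *pivot of size $m$* is a pair $(F,\mathcal Z)$, where $F$ is a subspace of codimension $m$ and $\mathcal Z=\mathbb RT\oplus\mathcal V$ is a clique, such that
$$E=\operatorname{im}T\oplus F,\qquad\mathcal V\le F,\qquad L=\mathcal Z^2+L|F.$$
In coordinates with $T=\binom I0$, this says that $L$ has the shape (2) with $M=L|F$. Taking Schur complements shows that $F$ is a coatom. It also shows that the atoms outside $L|F$ are exactly the matrices $AA^T$ with $A\in\mathcal Z\setminus\mathcal V$. Comparing first block columns gives
$$A\equiv T\bmod F\ \text{ and }\ AA^T\in L\quad\Longrightarrow\quad A\in\mathcal Z. \tag{4}$$
We may *rotate* a pivot, replacing $\mathcal Z$ by $\mathcal ZO$ for an orthogonal $m\times m$ matrix $O$.

By Lemmas 6 and 7, Theorem 1 follows by induction from the next proposition.

**Proposition 13.** *Let $L$ be tame and of real type, with $n>0$. Then $L$ has a pivot of size $m=m(L)$.*

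*Proof.* We use induction on $n$. By Lemma 12, every proper minor that has an atom of rank $m$ then has a pivot of size $m$. All pivots and coatoms in this proof have size $m$.

**Step 0: two easy cases.** By Lemmas 10 and 12, choose a coatom $F$ and a regular atom $X=xx^T$ with $c_F(X)>0$. Then $X$ has rank $m$, and $E=U\oplus F$ with $U=\operatorname{im}x$. Represent the elements of $\mathcal T$ by matrices with image in $F$. The kernel of $L\to L/U$ is then $\mathbb RX+x\odot\mathcal T$.

If $L|F\to L/U$ is surjective, then regularity shows that $(F,\mathbb Rx\oplus\mathcal T)$ is a pivot. This happens when all atoms of $L/U$ have rank less than $m$, because their lifts from Lemma 9 lie in $L|F$.

So assume that $L/U$ has an atom of rank $m$. If $n=2m$, then Lemmas 9 and 11 give a coatom $U'$, complementary to $U$, for which $L|U'\to L/U$ is surjective. The same argument then applies with $F=U'$.

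From now on $n>2m$. We keep $X$ and $U$, and the letter $F$ is free again.

**Step 1: consequences of real type.** Let $V$ be a flat and let $F$ be a coatom of $L|V$, with associated map $\lambda$. Put
$$W=\{K\lambda^T:K\in L|V,\ c_F(K)=0\}.$$
We claim the following.

1. If $G$ is a coatom of $L|F$, then $W$ modulo $G$ has dimension at most one.
2. If $U\subseteq F$, then $\{A\in W:A\le U\}$ has dimension at most one.
3. If $\mathcal A\subseteq W$ is a clique and $(G,\mathcal Y)$ is a pivot of $L|F$ with $\mathcal A\not\le G$, then $\mathcal A\subseteq\mathcal YO$ for some orthogonal $O$.

For Claim 1, consider the minor $M=(L|V)/G$, which consists of $2m\times2m$ matrices. In $M$, the flat $F/G$ is a coatom, and by Lemma 8 it is also the image of an atom. By induction, $M$ has a pivot; call its subspace $H$.

If $H=F/G$, then $\dim M|H=1$. Otherwise $c_H$ is positive on that atom, so $H\cap(F/G)=0$. Then $M|H$ injects into $M/(F/G)$, and again $\dim M|H=1$. Thus $M$ is a spin factor, and real type gives
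$$2+\dim(W\bmod G)=\dim M\le3.$$

For Claim 2, take a pivot $(G_1,\mathbb RT_1\oplus\mathcal V_1)$ of $L|F$, then a pivot of $L|G_1$, and so on, until $U\not\subseteq G_k$. Then $U\cap G_k=0$. The flat
$$G=G_k+\operatorname{im}T_1+\dots+\operatorname{im}T_{k-1}$$
is a coatom of $L|F$, since $(L|F)/G$ is spanned by the image of $T_kT_k^T$. Also $U\cap G=0$. So Claim 2 follows from Claim 1.

For Claim 3, write $\mathcal Y=\mathbb RT\oplus\mathcal V$. By Claim 1, $\mathcal A$ modulo $G$ is a line. Since $\mathcal A$ is a clique, this line is spanned by $TO$ for some orthogonal $O$. The elements of $\mathcal A$ congruent to $TO$ span $\mathcal A$, and they lie in $\mathcal YO$ by (4).

**Step 2: lifting a pivot of $L/U$.** By induction, $L/U$ has a pivot $(F_0/U,\mathcal Z')$. By Lemma 8, $F_0$ is a coatom of $L$. Choose its map $\lambda$ so that $\lambda\mathcal Z'=\mathbb RI$. Define
$$\mathbb A=\{K\lambda^T:K\in L,\ c_{F_0}(K)=1\},\qquad\mathbb A'=\{\bar T\in\mathcal Z':\lambda\bar T=I\},$$
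$$\Theta=\{T\in\mathbb A:TT^T\in L\}.$$
Reduction modulo $U$ maps $\mathbb A$ onto $\mathbb A'$. By Lemma 9, it also maps $\Theta$ onto $\mathbb A'$.

The kernel of $K\mapsto K\lambda^T$ on $L$ is $L|F_0$. So if $\Theta=\mathbb A$, then $(F_0,\operatorname{span}\mathbb A)$ is a pivot. Assume from now on that $\Theta\ne\mathbb A$.

The fibres of $\mathbb A\to\mathbb A'$ are then not points, so by Claim 2 they are parallel lines. Their direction space is
$$\{x(\lambda\bar T)^T:\bar T\in\mathcal T\}.$$
Indeed, if $K\lambda^T\le U$, then Lemma 8 lets us subtract an element of $L|F_0$ so that $K$ maps to zero in $L/U$. Such a $K$ lies in $x\odot T+\operatorname{Sym}^2U$ for some $\bar T\in\mathcal T$, and $K\lambda^T=x(\lambda\bar T)^T$.

By regularity, each $\lambda\bar T$ with $\bar T\in\mathcal T$ is a multiple of an orthogonal matrix. After replacing $x$ by a suitable $xO$, the direction space is therefore $\mathbb Rx$. Then $\lambda\mathcal T=\mathbb RI$, and (4) gives $\mathcal T\subseteq\mathcal Z'$.

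For $T\in\mathbb A$ we have
$$x\odot T\in L\iff\bar T\in\mathcal T. \tag{5}$$
The forward implication is the definition of $\mathcal T$. For the converse, both sides depend only on $\bar T$, so we may take $T\in\Theta$ and apply Lemma 11 with $X'=TT^T$.

Choose an affine section $\sigma:\mathbb A'\to\mathbb A$. Modulo $L$,
$$(\sigma+tx)(\sigma+tx)^T\equiv b+ta,$$
where $a=x\odot\sigma$ is affine and $b=\sigma\sigma^T$ is quadratic on $\mathbb A'$. At every point of $\mathbb A'$, the equation $b+ta\equiv0$ has a solution $t$.

If $a$ vanished identically modulo $L$, we would have $\Theta=\mathbb A$. By (5), it vanishes exactly on the nonempty set $\mathcal T\cap\mathbb A'$. So $\mathcal T\ne\mathcal Z'$, and some coordinate $a_1$ of $a$ modulo $L$ is nonconstant.

The corresponding coordinate $b_1$ vanishes on the hyperplane $a_1=0$. Hence $b_1=-t_*a_1$ for an affine function $t_*$. It follows that $\sigma+t_*x$ lies in $\Theta$ wherever $a_1\ne0$, and by continuity everywhere. Its image spans a clique $\mathcal Y_0$ that maps isomorphically onto $\mathcal Z'$.

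Let $\mathcal S\subsetneq\mathcal Y_0$ be the preimage of $\mathcal T$. By (5), $\mathcal Z=\mathbb Rx\oplus\mathcal S$ is a clique. Choose $T_0\in\mathcal S\cap\mathbb A$ and write
$$\mathcal Y_0=\mathbb RT_0\oplus\mathcal V_0,\qquad\mathcal S=\mathbb RT_0\oplus\mathcal N,\qquad\mathcal Z=\mathbb RT_0\oplus\mathcal X,$$
where $\mathcal V_0,\mathcal N\le F_0$ and $\mathcal X=\mathbb Rx\oplus\mathcal N$. Since $\operatorname{span}\mathbb A=\mathcal Y_0+\mathcal Z$, we have
$$L=\mathcal Z^2+\mathcal Y_0^2+L|F_0.$$
The definition of $\mathcal T$ also gives
$$A\le F_0\ \text{ and }\ x\odot A\in L\quad\Longrightarrow\quad\bar A\in\bar{\mathcal N}. \tag{6}$$

**Step 3: finding a pivot of $L$.** Suppose that for some $j\ge0$ we have chosen pivots $(F_i,\mathcal Y_i)$ of $L|F_{i-1}$, for $1\le i\le j$, such that
$$\mathcal Y_i=\mathbb RT_i\oplus\mathcal V_i,\qquad\mathcal V_{i-1}\subseteq\mathcal Y_i,\qquad\mathcal X\le F_j.$$
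Then $\mathcal N\subseteq\mathcal V_i$ for all $i\le j$. Put $E_i=\operatorname{im}T_0+\dots+\operatorname{im}T_i$, so that $E=E_i\oplus F_i$. We have
$$L=\mathcal Z^2+\mathcal Y_0^2+\dots+\mathcal Y_j^2+L|F_j, \tag{7}$$
$$\mathcal Y_0,\dots,\mathcal Y_i\subseteq\operatorname{span}(T_0,\dots,T_i)+\mathcal V_i\qquad(i\le j). \tag{8}$$

Since $X\in L|F_j$, this restriction has a pivot $(F_{j+1},\mathcal Y_{j+1})$. Claim 3 applies to $\mathcal V_j$, using the flat $V=\operatorname{im}T_j+F_j$. It also applies to $\mathcal X$, using $V=\operatorname{im}T_0+F_j$.

We first show that
$$\mathcal X\not\le F_{j+1}\quad\Longrightarrow\quad\mathcal Y_{j+1}=\mathcal X\ \text{ after a rotation}. \tag{9}$$
By Claim 3, rotate so that $\mathcal X\subseteq\mathcal Y_{j+1}$. By (6), every element of $\mathcal Y_{j+1}$ is the sum of an element of $\mathcal N$ and some $A\in\mathcal Y_{j+1}$ with $A\le U$. If $U\subseteq F_{j+1}$, then $A\in\mathbb Rx$ by Claim 2. Otherwise $U\cap F_{j+1}=0$, and $A\in\mathbb Rx$ because $\mathcal Y_{j+1}$ is one-dimensional modulo $F_{j+1}$. This proves (9).

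There are now three cases.

*Case 1: $\mathcal V_j\le F_{j+1}$.* Put $F=E_j+F_{j+1}$. By (8), $\mathcal Y_0,\dots,\mathcal Y_j\le F$. If $\mathcal X\le F_{j+1}$, then also $\mathcal Z\le F$, and (7) shows that $(F,\mathcal Y_{j+1})$ is a pivot of $L$. Otherwise (9) gives $\mathcal Z=\mathbb RT_0\oplus\mathcal Y_{j+1}$, and $(F,\mathcal Z)$ is a pivot of $L$.

*Case 2: $\mathcal V_j\not\le F_{j+1}$ and $\mathcal X\le F_{j+1}$.* By Claim 3, rotate so that $\mathcal V_j\subseteq\mathcal Y_{j+1}$, and continue with $j+1$. This can happen only finitely often.

*Case 3: $\mathcal V_j\not\le F_{j+1}$ and $\mathcal X\not\le F_{j+1}$.* By (9) and Claim 3, $\mathcal N\subseteq\mathcal V_j\subseteq\mathcal XO$ for some orthogonal $O$.

Suppose that $\mathcal V_j=\mathcal XO$, so that $xO\in\mathcal Y_j$. For $j=0$ this is impossible, since $\mathcal Y_0$ injects modulo $U$. For $j\ge1$ it gives $x\odot(T_jO^T)\in L$. Then (6) gives $T_j\le F_j$, which is false. Since $\dim\mathcal X=\dim\mathcal N+1$, we conclude that $\mathcal V_j=\mathcal N$.

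Put $\mathcal V_{-1}=\mathcal S$ and $E_{-1}=0$. Let $i\in\{0,\dots,j\}$ be the largest index with $\mathcal V_{i-1}\ne\mathcal Y_i$. It exists because $\mathcal S\ne\mathcal Y_0$. Then
$$\mathcal Y_i=\operatorname{span}(T_i,\dots,T_j)\oplus\mathcal N,$$
and $\mathcal Y_i$ contains $\mathcal Y_{i+1},\dots,\mathcal Y_j$.

Choose a hyperplane $\mathcal H$ of $\mathcal Y_i$ that contains $\mathcal V_{i-1}$, and hence contains $\mathcal N$. Put
$$F=E_{i-1}+\sum_{A\in\mathcal H}\operatorname{im}A+F_j.$$
Since $E/(E_{i-1}+F_j)\cong(\mathcal Y_i/\mathcal N)\otimes\mathbb R^m$, the space $F$ has codimension $m$. It is complementary to the image of any element of $\mathcal Y_i\setminus\mathcal H$.

By (8), $\mathcal Y_0,\dots,\mathcal Y_{i-1}\le F$. Also $T_0\le F$: this is clear if $i\ge1$, and if $i=0$ then $T_0\in\mathcal S\subseteq\mathcal H$. Since $\mathcal X\le F_j$, we get $\mathcal Z\le F$. By (7), $(F,\mathcal Y_i)$ is a pivot of $L$. ∎

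This completes the proof of Theorem 1.

**Proof of Corollary 2.** If $L$ is not tame, then (a)–(d) all fail. Suppose $L$ is tame. The functional of the coatom in Lemma 12 is positive on some $v_iv_i^T$, so $m(L)=1$. A spin factor of dimension at least four has an atom of rank at least two. So $L$ has real type by Lemma 12, and (a)–(d) all hold.

In that case, successive pivots $(F_i,U_i)$ have size one. So the cliques $U_i$ are subspaces of $E$, and $L=\sum_i\operatorname{Sym}^2U_i$. We have $U_i\cap\sum_{l>i}U_l=U_i\cap F_i$. If this space is nonzero, let $j>i$ be the first index such that $F_j$ does not contain it. By (4), it lies in $U_j$.

Conversely, suppose $L$ has the stated form. If $U_1\subseteq U_2+\dots+U_k$, then $U_1$ is redundant and can be omitted. Otherwise choose a hyperplane $F\supseteq U_2+\dots+U_k$. Then $(F,U_1)$ is a pivot, and $L|F$ has the stated form with $U_1\cap F$ in place of $U_1$. By induction, $L$ is Cholesky. ∎

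## 6. The hypothesis cannot be dropped

**Proof of Proposition 5.** Let $L$ be the seven-dimensional space of matrices
$$\begin{pmatrix}t&y_1&y_2&0&0\\y_1&a&b&0&e\\y_2&b&c&-e&0\\0&0&-e&a&b\\0&e&0&b&c\end{pmatrix}.$$
The lower $4\times4$ block is the real form of the Hermitian matrix
$$H=\begin{pmatrix}a&b-ie\\b+ie&c\end{pmatrix}.$$
Put $q=\det H$ and $t'=t-y^TH^{-1}y$. The determinant on $L$ is $q^2t'$.

Let $L'$ be the real $6\times6$ form of the Hermitian matrices
$$\begin{pmatrix}t&y^T\\y&H\end{pmatrix},\qquad y\in\mathbb R^2.$$
It is Cholesky, with three pivots of size two, and its determinant is $q^2t'^2$. In the coordinates $(t',y,H)$, the two log-likelihoods are
$$k\log t'-s_0t'+h(y,H),$$
with $k=1$ and $k=2$ respectively, and with the same function $h$. Hence $\operatorname{mld}(L)=\operatorname{mld}(L')=1$.

Both models have the positive definite cone $\{H\succ0,\ t'>0\}$, so they have the same extreme rays. The first pivot of $L'$ shows that, up to scaling, these are of two kinds:

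* $t=1$ and $H=yy^T$;
* $t=0$, $y=0$ and $\operatorname{rank}H=1$.

In particular, $te=0$ on every atom.

Suppose $L$ has a pivot $(F,\mathcal Z)$. In $L$, the atoms of the first kind with $y\ne0$ have rank two, and their images span $\mathbb R^5$. So one of them lies outside $L|F$. It follows that $\dim F=3$ and that $t$ does not vanish identically on the family $\{TT^T:T\in\mathcal Z\}$.

This family is irreducible, so $e$ vanishes identically on it. Thus all atoms with $e\ne0$ are supported on $F$. But their images span a four-dimensional space, which is a contradiction. ∎

The size five is minimal. For $n\le4$, a model that is not of real type is itself a spin factor, and hence is Cholesky.

## References

[ACGR] C. Améndola, J. I. Coons, A. Grosdos, F. Röttger, *Algebraic statistics of Hüsler–Reiss graphical models in multivariate extremes*, arXiv:2603.02191.

[ADMV] C. Améndola, R. A. Dinu, M. Michałek, M. Vodička, *On the maximum likelihood degree for Gaussian graphical models*, arXiv preprint, October 2024.

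[AGKMS] C. Améndola, L. Gustafsson, K. Kohn, O. Marigliano, A. Seigal, *Differential equations for Gaussian statistical models with rational maximum likelihood estimator*, arXiv:2304.12054.

[AOW] C. Améndola, J. Oldekop, M. Wiesmann, *The maximum likelihood degree of toric models is monotonic*, arXiv:2507.02719.

[BSV] G. Blekherman, R. Sinn, M. Velasco, *Do sums of squares dream of free resolutions?*, SIAM J. Appl. Algebra Geom. 1 (2017).

[CGIK] A. Chojecki, P. Graczyk, H. Ishi, B. Kołodziejek, *A new class of colored Gaussian graphical models with explicit normalizing constants*, arXiv:2601.16945.

[CMS] S. Cox, P. Misra, P. Semnani, *Homaloidal polynomials and Gaussian models of maximum likelihood degree one*, arXiv:2402.06090.

[Do] I. Dolgachev, *Polar Cremona transformations*, Michigan Math. J. 48 (2000).

[DP] A. Dimca, S. Papadima, *Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements*, Ann. of Math. 158 (2003).

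[EGHP] D. Eisenbud, M. Green, K. Hulek, S. Popescu, *Small schemes and varieties of minimal degree*, Amer. J. Math. 128 (2006).

[FL] P. G. M. Forbes, S. Lauritzen, *Linear estimating equations for exponential families with application to Gaussian linear concentration models*, arXiv:1311.0662.

[Hu] J. Huh, *Milnor numbers of projective hypersurfaces with isolated singularities*, Duke Math. J. 163 (2014).

[Is] H. Ishi, *Explicit formula of Koszul–Vinberg characteristic functions for a wide class of regular convex cones*, Entropy 18 (2016).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

[Me] N. Metya, *Maximum likelihood degrees via one-edge chordal completion*, arXiv:2610.19669.

[RG] M. Ramana, A. J. Goldman, *Some geometric results in semidefinite programming*, J. Global Optim. 7 (1995).

[SU] B. Sturmfels, C. Uhler, *Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry*, Ann. Inst. Statist. Math. 62 (2010).
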